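\documentclass[peerreview,a4paper,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mydef}{Definition}
\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myrem}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\sloppy

\title{MAC Polarization Beyond Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polarization can shrink the symmetric capacity region of a multiple access channel (MAC). Nasser and Telatar characterized the MACs for which a given rate constraint is unaffected, assuming that every user applies an Abelian group operation. This paper removes that assumption. We give a single letter characterization for all finite groups. We give another for all uniformity preserving operations, under a hypothesis that holds for every MAC with positive transition probabilities. Without any hypothesis, we show that a computable number of polarization steps decides the question, and that no efficient criterion exists: already for quasigroups, the problem is Ackermann-complete.
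\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{Arikan} are built by repeatedly turning two copies of a channel into a worse channel and a better one. The construction needs a binary operation on the input alphabet. Polarization has been established for addition modulo a prime \cite{STA}, for addition modulo a power of two \cite{ParkBarg}, for Abelian groups \cite{SahebiPradhan} and for quasigroups \cite{NT16}. Nasser \cite{Erg} determined all the polarizing operations and showed that all of them are uniformity preserving.

The construction applies to a MAC when each user has an operation on its own alphabet \cite{STY}, \cite{AbbeTelatar}, \cite{NT16}, \cite{Erg}. It conserves the symmetric sum-capacity, but the other constraints of the symmetric capacity region may decrease. The loss can be avoided by more elaborate schemes that split the rates or change the decoding order \cite{STY}, \cite{Monotone}, \cite{Mah}. Our question is when the plain construction has no loss.

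Nasser and Telatar answered this question for combinations of linear channels \cite{NT16}, and then for all MACs over Abelian groups \cite{NT}. Their criterion asks that certain ratios of Fourier coefficients extend to a ``pseudo-quadratic'' function. To our knowledge, no criterion was known for other operations.

This paper treats all uniformity preserving operations. For finite groups, we show that there is no loss exactly when the posterior distributions of one input are shifts of each other, with shifts given by a coset-valued analogue of a homomorphism. For general operations, we give a criterion in terms of linear algebra. It holds if the second user's operation has a left identity, and also if any two inputs of that user can produce the same output.

One would like such a criterion for all MACs and all polarizing operations. We show that this is impossible in a strong sense. The question can always be decided by a computable number of polarization steps, but for quasigroups it cannot be decided in primitive recursive time. In particular, the first loss can occur after a number of steps that has no primitive recursive bound in terms of the alphabet sizes.

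In place of Fourier coefficients, we follow the linear spans of pairs of posterior distributions. Two ideas come from \cite{NT}: testing one step by a conditional independence, and interleaving the two transformations until a finite object stops growing. Our use of Hilbert's basis theorem, and of products to detect illegal decrements of a counter, follows the work of Benedikt, Duff, Sharad and Worrell on polynomial automata \cite{BDSW}.

Section II contains the definitions and the main results. Section III gives sufficient conditions, and Section IV proves their necessity. Section V deals with arbitrary MACs and operations. Section VI extends the characterizations to any number of users.

\section{Preliminaries}

All alphabets are finite. An operation $\diamond$ is \emph{uniformity preserving} if $u\mapsto u\diamond x$ is a bijection for every $x$. We then write $x'/x$ for the unique $u$ with $u\diamond x=x'$. It is a \emph{quasigroup} operation if every mapping $x\mapsto u\diamond x$ is a bijection too.

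Until Section VI, $W:\cX\times\cY\longrightarrow\cZ$ is a two-user MAC. Each of $\cX$ and $\cY$ has its own uniformity preserving operation, and both are written $\diamond$.

\subsection{Polarization}

The notation $(X,Y)\stackrel{W}{\longrightarrow}Z$ means that $X$ and $Y$ are independent uniform inputs and $Z$ is the output. We put $I_1(W)=I(X;ZY)$.

\begin{mydef}
\label{defPol}
Let $(X_1,Y_1)\stackrel{W}{\longrightarrow}Z_1$ and $(X_2,Y_2)\stackrel{W}{\longrightarrow}Z_2$ be independent, and let $U=X_1/X_2$ and $V=Y_1/Y_2$. Then $W^-$ is the MAC from $(U,V)$ to $(Z_1,Z_2)$, and $W^+$ is the MAC from $(X_2,Y_2)$ to $(Z_1,Z_2,U,V)$. For a word $s=(s_1,\ldots,s_n)$ in $\{-,+\}$, we put $W^s=(\ldots(W^{s_1})\ldots)^{s_n}$ and $|s|=n$.
\end{mydef}

The variables $U,V,X_2,Y_2$ are independent and uniform. Expanding $2I_1(W)=I(UX_2;Z_1Z_2VY_2)$ by the chain rule gives
\begin{equation}
\label{eqLoss}
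2I_1(W)-I_1(W^-)-I_1(W^+)=I(U;Y_2|Z_1Z_2V)\geq 0.
\end{equation}

\begin{mydef}
$I_1$ is \emph{preserved} for $W$ if \eqref{eqLoss} is zero. The first $n$ steps are \emph{lossless} if $2^{-n}\sum_{|s|=n}I_1(W^s)=I_1(W)$. As in \cite{NT}, polarization \emph{$\ast$-preserves} $I_1$ for $W$ if this holds for every $n$.
\end{mydef}

By \eqref{eqLoss}, the first $n$ steps are lossless if and only if $I_1$ is preserved for every $W^s$ with $|s|<n$.

\subsection{Systems of subspaces}

Let $\Y^z=\{y:P_{Y,Z}(y,z)>0\}$. For $y\in\Y^z$, let $p_{y,z}(x)=P_{X|Y,Z}(x|y,z)$. For $f,g\in\mathbb{R}^{\cX}$, let $f\cdot g$ be the pointwise product, and define
$$(\lambda_uf)(x)=f(u\diamond x),\qquad(\rho_xf)(u)=f(u\diamond x),\qquad(f\circledast g)(u)=\sum_xf(u\diamond x)g(x).$$
These operations act coordinatewise on pairs $(f,f')$. A product of two subspaces means the span of the products of their elements. We write $\one$ for the pair of constant functions $(1,1)$, and $\Delta$ for the space of all pairs $(f,f)$.

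A \emph{probability pair} is a pair of probability distributions on $\cX$. If $a$ and $b$ are probability pairs, then so is $a\circledast b$, and
\begin{equation}
\label{eqOne}
\sum_u\lambda_ua=\one.
\end{equation}
The operation $\diamond$ acts coordinatewise on $\cY^2$. For $e\in\cY^2$ and $v\in\cY$, we abbreviate $(v,v)\diamond e$ to $v\diamond e$ and $e\diamond(v,v)$ to $e\diamond v$.

\begin{mydef}
A \emph{system} is a family $L=(L_e)_{e\in\cY^2}$ of subspaces of $\mathbb{R}^{\cX}\times\mathbb{R}^{\cX}$. It is \emph{consistent} if $L_{(y,y)}\subset\Delta$ for all $y$. Its transforms are
\begin{equation}
\label{eqTrans}
L^-_e=\sum_{e'\in\cY^2}L_{e\diamond e'}\circledast L_{e'},\qquad L^+_e=\sum_{u\in\cX,\,v\in\cY}(\lambda_uL_{v\diamond e})\cdot L_e,
\end{equation}
and $L^s$ is defined by iteration. The system of $W$ is given by
$$L(W)_{(y,y')}=\operatorname{span}\{(p_{y,z},p_{y',z}):\;z\in\cZ,\;y,y'\in\Y^z\}.$$
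\end{mydef}

The system $L(W)$ is always consistent, and both transforms respect inclusion. We also view a system as the subspace $\bigoplus_eL_e$ of $\mathbb{R}^N$, where
$$N=2|\cX||\cY|^2.$$

\subsection{Compatibility and pseudo-homomorphisms}

Fix any $x_0\in\cX$ and $y_0\in\cY$. Define a permutation $\Phi$ of the coordinates of $\mathbb{R}^N$ by $(\Phi a)_e=\rho_{x_0}a_{e\diamond y_0}$. It maps systems to systems, and $\Phi L$ is consistent if and only if $L$ is. For groups we take $x_0$ and $y_0$ to be the identity elements, so that $\Phi$ is the identity.

\begin{mydef}
A system $M$ is \emph{closed} if for every $n\geq0$,
\begin{equation}
\label{eqClosed}
(\Phi^nM)^+\subset\Phi^nM\quad\text{and}\quad(\Phi^nM)^-\subset\Phi^{n+1}M.
\end{equation}
$W$ is \emph{compatible} if $L(W)$ is contained in a closed consistent system.
\end{mydef}

\begin{mydef}
$W$ is \emph{regular} if the operation on $\cY$ has a left identity, or if any two symbols of $\cY$ lie in a common set $\Y^z$.
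\end{mydef}

\begin{mydef}
\label{defPH}
Let $G_1$ and $G_2$ be finite groups, written multiplicatively. A \emph{pseudo-homomorphism} is a family $(C_d)_{d\in G_2}$ of subsets of $G_1$ such that:
\begin{enumerate}
\item Every $C_d$ is a coset of some subgroup $K_d$ of $G_1$.
\item $gC_dg^{-1}=C_d=C_{hdh^{-1}}$ for all $g\in G_1$ and $d,h\in G_2$.
\item $C_{d_1d_2^{-1}}\subset C_{d_1}C_{d_2}^{-1}$ for all $d_1,d_2\in G_2$.
\end{enumerate}
A MAC $W:G_1\times G_2\longrightarrow\cZ$ is \emph{aligned} with $(C_d)$ if
\begin{equation}
\label{eqAlign}
p_{yd,z}(xa)=p_{y,z}(x)\quad\text{whenever }x\in G_1,\;a\in C_d\text{ and }y,yd\in\Y^z.
\end{equation}
\end{mydef}

By 2), $K_d=C_dC_d^{-1}$ is normal and $C_d$ is a central element of $G_1/K_d$. By 3), $C_1\subset K_1$, so $1\in C_1$.

\subsection{Main results}

\begin{mythe}
\label{theGroups}
Let $\cX=G_1$ and $\cY=G_2$ be arbitrary finite groups. Polarization $\ast$-preserves $I_1$ for $W$ if and only if $W$ is aligned with some pseudo-homomorphism.
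\end{mythe}

\begin{mythe}
\label{theRegular}
For arbitrary uniformity preserving operations and every regular $W$, the following are equivalent:
\begin{enumerate}
\item Polarization $\ast$-preserves $I_1$ for $W$.
\item The first $3N^4$ steps are lossless.
\item $W$ is compatible.
\end{enumerate}
Compatibility can be tested with a number of arithmetic operations that is polynomial in $N$ and $|\cZ|$.
\end{mythe}

\begin{mythe}
\label{theGeneral}
For arbitrary uniformity preserving operations, we have:
\begin{enumerate}
\item There is an integer $n_0$, computable from the two operation tables, such that for every $W$, polarization $\ast$-preserves $I_1$ if and only if the first $n_0$ steps are lossless.
\item Deciding whether polarization $\ast$-preserves $I_1$, given the two tables and a rational $W$, is Ackermann-complete. This remains true when $\cX$ is a fixed quasigroup of order $192$ and $\cY$ is a quasigroup.
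\item For these quasigroups, the smallest valid $n_0$ is not bounded by any primitive recursive function of $|\cY|$.
\end{enumerate}
\end{mythe}

We use ``Ackermann-complete'' in the sense of \cite{Schmitz}. Such a problem is decidable, but not in primitive recursive time. The theorems have the following consequences:
\begin{itemize}
\item (Remark \ref{remAbelian}) For Abelian groups, Theorem \ref{theGroups} is a restatement without Fourier transforms of the main theorem of \cite{NT}.
\item (Proposition \ref{propPrimes}) If one of the two groups is non-Abelian and simple, then polarization $\ast$-preserves $I_1$ if and only if $I(X;Y|Z)=0$.
\item (Theorem \ref{theMulti}) For MACs with positive transition probabilities, the preservation of the whole region has a single letter characterization for every choice of polarizing operations.
\end{itemize}

\section{Sufficient conditions for $\ast$-preservation}

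We first express the problem in terms of systems.

\begin{mylem}
\label{lemStep}
$I_1$ is preserved for $W$ if and only if $L(W)^-$ is consistent. In that case, $L(W^-)=L(W)^-$ and $L(W^+)=L(W)^+$.
\end{mylem}
\begin{proof}
Call $y$ \emph{admissible} for $(v,z_1,z_2)$ if $v\diamond y\in\Y^{z_1}$ and $y\in\Y^{z_2}$. This says that the event $(V,Z_1,Z_2,Y_2)=(v,z_1,z_2,y)$ has positive probability. Given this event, the probability that $(U,X_2)=(u,x)$ is
\begin{equation}
\label{eqJoint}
\big((\lambda_up_{v\diamond y,z_1})\cdot p_{y,z_2}\big)(x),
\end{equation}
so $U$ has the distribution $c_y=p_{v\diamond y,z_1}\circledast p_{y,z_2}$. By \eqref{eqLoss}, $I_1$ is preserved if and only if, for every $(v,z_1,z_2)$, all admissible $y$ give the same $c_y$. As $z_1,z_2$ and the admissible $y,y'$ vary, the pairs $(c_y,c_{y'})$ span $L(W)^-_{(v,v)}$. This proves the first assertion.

Suppose now that $I_1$ is preserved. The posterior of $U$ given $(v,z_1,z_2)$ is then $c_y$ for any admissible $y$. Hence $L(W^-)_{(v,v')}$ is spanned by the pairs
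$$(p_{v\diamond y,z_1},p_{v'\diamond y',z_1})\circledast(p_{y,z_2},p_{y',z_2}),$$
where $y$ is admissible for $(v,z_1,z_2)$ and $y'$ for $(v',z_1,z_2)$. By bilinearity, these pairs span $L(W)^-_{(v,v')}$.

For $W^+$, fix an output $(z_1,z_2,u,v)$. The number $c=c_y(u)$ is the same for all admissible $y$. If $c=0$, the output has probability zero and \eqref{eqJoint} vanishes for all admissible $y$. If $c>0$, the possible values of $Y_2$ are exactly the admissible $y$, and the posterior of $X_2$ is \eqref{eqJoint} divided by $c$. Since $c$ is common to the two members of each pair, we get $L(W^+)=L(W)^+$.
\end{proof}

\begin{mycor}
\label{corWords}
The first $n$ steps are lossless if and only if $L(W)^s$ is consistent for all $|s|\leq n$. In that case, $L(W^s)=L(W)^s$ for all $|s|\leq n$.
\end{mycor}
\begin{proof}
Use induction on $n$, Lemma \ref{lemStep}, and the fact that the system of any MAC is consistent.
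\end{proof}

\begin{myprop}
\label{propSuf}
If $W$ is compatible, then polarization $\ast$-preserves $I_1$ for $W$.
\end{myprop}
\begin{proof}
Let $M\supset L(W)$ be closed and consistent. By \eqref{eqClosed} and induction, $L(W)^s\subset\Phi^nM$, where $n$ is the number of minus signs in $s$. So every $L(W)^s$ is consistent, and Corollary \ref{corWords} applies.
\end{proof}

\begin{myprop}
\label{propGroupSuf}
If $W:G_1\times G_2\longrightarrow\cZ$ is aligned with a pseudo-homomorphism, then $W$ is compatible.
\end{myprop}
\begin{proof}
Define
$$M_{(y,yd)}=\{(f,f'):\;f'(xa)=f(x)\text{ for all }x\in G_1,\;a\in C_d\}.$$
This system contains $L(W)$, and it is consistent because $1\in C_1$. The space $M_e$ is stable under products and under every $\lambda_u$, and $M_{ve}=M_e$. Therefore $M^+\subset M$.

Now let $e=(v,vd)$ and $e'=(y,yd_2)$. Then $ee'=(vy,vyd_1)$ with $d=y(d_1d_2^{-1})y^{-1}$. Hence every $c\in C_d$ has the form $a_1a_2^{-1}$ with $a_i\in C_{d_i}$. Take $(f,f')\in M_{ee'}$ and $(g,g')\in M_{e'}$. Replacing $x$ by $a_2x$ in the sum that defines $\circledast$, we get
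$$(f'\circledast g')(uc)=\sum_xf'(ua_1x)g'(a_2x)\stackrel{(a)}{=}\sum_xf(ux)g(x)=(f\circledast g)(u),$$
where (a) holds because $a_ix=x(x^{-1}a_ix)$ and $x^{-1}a_ix\in C_{d_i}$. Thus $M^-\subset M$, and $M$ is closed.
\end{proof}

\section{Regular MACs with $\ast$-preserved $I_1$}

\subsection{Compatibility is necessary}

A minus step can destroy information about the first input. The next lemma shows that it cannot do so, at the level of systems, when it follows a plus step.

\begin{mylem}
\label{lemGrow}
Let $W$ be regular and let $L=L(W)$. Then $L\subset L^+$, and
$$\rho_xL_{e\diamond y}\subset L^{(+,-)}_e\quad\text{for all }x\in\cX,\;y\in\cY,\;e\in\cY^2.$$
In particular, $\Phi L\subset L^{(+,-)}$.
\end{mylem}
\begin{proof}
Suppose that $L_e\neq0$. By regularity, there is a $v$ with $L_{v\diamond e}\neq0$, and this space contains a probability pair. By \eqref{eqOne} and \eqref{eqTrans}, $L_e=\one\cdot L_e\subset L_e^+$.

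For the second assertion, let $e=(v,v')$ and $(f,f')\in L_{e\diamond y}$. By the definition of $L(W)$, we have $(f,f)\in L_{v\diamond(y,y)}$ and $(f',f')\in L_{v'\diamond(y,y)}$. Also $\one\in L_{(y,y)}$, because $\sum_zP_{Z|Y}(z|y)p_{y,z}$ is uniform. It follows that $(g,g)\in L^+_{(y,y)}$ for every $g$ in
$$S=\operatorname{span}\{\lambda_uf,\;\lambda_uf':\;u\in\cX\}.$$
Let $g$ be the orthogonal projection on $S$ of the indicator function of $x$. Then
$$(f\circledast g)(u)=\langle\lambda_uf,g\rangle=f(u\diamond x),$$
and likewise for $f'$. Since $(f,f')\in L^+_{e\diamond y}$ by the first assertion, we obtain $\rho_x(f,f')=(f,f')\circledast(g,g)\in L_e^{(+,-)}$.
\end{proof}

\begin{mylem}
\label{lemWindow}
If a system $M$ satisfies \eqref{eqClosed} for $N^3$ consecutive values of $n$, then it is closed.
\end{mylem}
\begin{proof}
Define bilinear mappings $\mathbb{R}^N\times\mathbb{R}^N\to\mathbb{R}^N$ by
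$$B^-(a,b)_e=\sum_{e'}a_{e\diamond e'}\circledast b_{e'},\qquad B^{u,v}(a,b)_e=(\lambda_ua_{v\diamond e})\cdot b_e.$$
Let $\mathcal{B}$ consist of $\Phi^{-1}B^-$ and all the $B^{u,v}$. For a bilinear mapping $B$, put $(\Theta B)(a,b)=\Phi^{-1}B(\Phi a,\Phi b)$. Condition \eqref{eqClosed} says that $(\Theta^nB)(M,M)\subset M$ for every $B\in\mathcal{B}$. Now $\Theta$ is an invertible linear operator on a space of dimension $N^3$. By the Cayley--Hamilton theorem, every power of $\Theta$ is a linear combination of any $N^3$ consecutive powers.
\end{proof}

\begin{myprop}
\label{propNec}
Let $W$ be regular, and suppose that the first $3N^4$ steps are lossless. Then $L(W)$ is contained in a closed consistent system $M$. Moreover, for some $n$ and $s$,
$$\Phi^nM=L(W^s),\qquad(\Phi^nM)^+=\Phi^nM,\qquad(\Phi^nM)^-=\Phi^{n+1}M.$$
\end{myprop}
\begin{proof}
By Corollary \ref{corWords}, $L(W^s)=L(W)^s$ for $|s|\leq3N^4$. These MACs are all regular. This is clear if there is a left identity. Otherwise, all the spaces of $L(W)$ are nonzero. This property passes to $W^+$ by Lemma \ref{lemGrow}, and to $W^-$ because $\circledast$ maps probability pairs to probability pairs.

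For $0\leq n\leq N^4$, let $L_n=L(W^s)$, where $s$ consists of $n$ repetitions of $(+,+,-)$. For $n<N^4$, Lemma \ref{lemGrow} applied to $L_n$ and to $L_n^+$ gives
\begin{equation}
\label{eqChain}
\Phi L_n\subset\Phi L_n^+\subset L_{n+1}.
\end{equation}
Hence the consistent systems $\Phi^{-n}L_n$ form an increasing sequence that starts at $L(W)\neq0$. At most $N-1$ of its $N^4$ inclusions are strict. So it is equal to a fixed $M$ throughout $N^3$ consecutive inclusions.

For each of the corresponding values of $n$, we have $L_n=\Phi^nM$, and \eqref{eqChain} consists of equalities. Thus $L_n^+=L_n$, and consequently $L_n^-=L_n^{(+,+,-)}=\Phi^{n+1}M$. Lemma \ref{lemWindow} shows that $M$ is closed.
\end{proof}

Propositions \ref{propSuf} and \ref{propNec} prove the equivalences in Theorem \ref{theRegular}. To test compatibility, start with a basis of each $L(W)_e$. Repeatedly adjoin the values, on pairs of basis vectors, of the mappings $\Theta^nB$ with $B\in\mathcal{B}$ and $0\leq n<N^3$, keeping only independent vectors. After at most $N$ rounds, this gives the smallest closed system containing $L(W)$, and we check whether it is consistent. This completes the proof of Theorem \ref{theRegular}.

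\subsection{Alignment is necessary for groups}

\begin{myprop}
\label{propGroupNec}
If polarization $\ast$-preserves $I_1$ for $W:G_1\times G_2\longrightarrow\cZ$, then $W$ is aligned with a pseudo-homomorphism.
\end{myprop}
\begin{proof}
Here $W$ is regular and $\Phi$ is the identity. Proposition \ref{propNec} gives a system $M=L(W^s)\supset L(W)$ with $M^+=M^-=M$. Every nonzero $M_e$ is spanned by probability pairs.

We first find the symmetries of $M$. Lemma \ref{lemGrow}, applied to $W^s$, gives
\begin{equation}
\label{eqRight}
\rho_xM_{ey}\subset M_e.
\end{equation}
Taking $y=1$ and summing the right translates of a probability pair, we see that every nonzero $M_e$ contains $\one$. The set $E=\{e:M_e\neq0\}$ contains the diagonal of $G_2^2$. Since $M^-=M$, it is closed under $(e_1,e_2)\mapsto e_1e_2^{-1}$, so it is a subgroup. In particular, $ve\in E$ if and only if $e\in E$. Now $M^+=M$ implies
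\begin{equation}
\label{eqLeft}
\lambda_uM_{ve}\subset M_e\quad\text{and}\quad M_e\cdot M_e\subset M_e.
\end{equation}
By \eqref{eqRight} and \eqref{eqLeft}, $M_{ve}=M_e=M_{ey}$. Hence $M_{(y,yd)}$ depends only on the conjugacy class of $d$, and we denote it by $M_d$. It is stable under left and right translations by $G_1$.

If $M_d=0$, put $C_d=G_1$. Condition \eqref{eqAlign} is then vacuous for this $d$.

Suppose that $M_d\neq0$. Regard a pair as one function on two disjoint copies of $G_1$. Then $M_d$ is an algebra of functions containing the constants, so it consists of the functions that are constant on the blocks of some partition. Left and right translations permute the blocks. Write each block as a pair of subsets of $G_1$, and let $(K_d,C_d)$ be the block with $1\in K_d$. We have:
\begin{itemize}
\item $|K_d|=|C_d|$, because the two members of any pair in $M_d$ have the same sum.
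\item For $k\in K_d$, the block $(kK_d,kC_d)$ meets $(K_d,C_d)$, so the two are equal. Hence $K_d$ is a subgroup and $C_d$ is a union of its cosets. By the previous item, $C_d$ is a single coset.
\item For the same reason, $(gK_dg^{-1},gC_dg^{-1})=(K_d,C_d)$ for all $g\in G_1$.
\item Every $(xK_d,xC_d)$ is a block. Therefore
\begin{equation}
\label{eqBlock}
f'(xa)=f(x)\quad\text{for all }(f,f')\in M_d,\;x\in G_1,\;a\in C_d.
\end{equation}
\end{itemize}
This proves 1) and 2) of Definition \ref{defPH}. It also proves \eqref{eqAlign}, since $L(W)\subset M$.

Condition 3) is trivial if $M_{d_1}$ or $M_{d_2}$ is zero. Otherwise, $M^-=M$ shows that the following product of pairs of indicator functions lies in $M_{d_1d_2^{-1}}$:
$$(f,f')=(1_{K_{d_1}},1_{C_{d_1}})\circledast(1_{K_{d_2}},1_{C_{d_2}}).$$
Since $f(1)=|K_{d_1}\cap K_{d_2}|>0$, \eqref{eqBlock} shows that $f'$ is positive on $C_{d_1d_2^{-1}}$. But the support of $f'$ is $C_{d_1}C_{d_2}^{-1}$.
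\end{proof}

Theorem \ref{theGroups} follows from Propositions \ref{propSuf}, \ref{propGroupSuf} and \ref{propGroupNec}.

\subsection{Special cases}

\begin{myrem}
\label{remAbelian}
For Abelian groups, condition 2) of Definition \ref{defPH} is automatic. For a character $\chi$ that is trivial on $K_d$, let $F(\chi,d)$ be the common value of $\overline{\chi}$ on $C_d$. Condition 3) makes $F$ a pseudo-quadratic function in the sense of \cite{NT}. The Fourier transform of \eqref{eqAlign} is $\hat{p}_{yd,z}(\chi)=F(\chi,d)\hat{p}_{y,z}(\chi)$, with both transforms vanishing at the other characters. This is the criterion of \cite{NT}.

For non-Abelian groups, condition 2) is a real restriction. For example, if $G_1=G_2=G$ and $Z=XY^{-1}$, then \eqref{eqAlign} forces $C_d=\{d\}$. So $I_1$ is $\ast$-preserved for this MAC if and only if $G$ is Abelian.
\end{myrem}

For a finite group $G$, let $\pi(G)$ be the set of primes $p$ for which $G$ has normal subgroups $K\subset H$ such that $H/K$ has order $p$ and is central in $G/K$. If $G$ is Abelian, these are the primes dividing $|G|$. If $G$ is non-Abelian and simple, there are none. The next result extends the statement on groups of co-prime orders in \cite{NT}, and gives its converse.

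\begin{myprop}
\label{propPrimes}
If $\pi(G_1)\cap\pi(G_2)$ is empty, then polarization $\ast$-preserves $I_1$ for $W$ if and only if $I(X;Y|Z)=0$. Otherwise, there is a MAC with $I(X;Y|Z)>0$ for which $I_1$ is $\ast$-preserved.
\end{myprop}
\begin{proof}
If $I(X;Y|Z)=0$, then $W$ is aligned with $C_d=\{1\}$. Suppose that $W$ is aligned with $(C_d)$ and that $I(X;Y|Z)>0$. Then $1\notin C_d$ for some $d$. Take $a\in C_d$ and a prime $p$ dividing the order of $aK_d$. The normal subgroups $H=\langle a\rangle K_d$ and $K=\langle a^p\rangle K_d$ show that $p\in\pi(G_1)$.

Let $H'$ be the set of all $d'$ such that $C_{d'}$ lies in a single coset of $K$ in $H$. By 2) and 3), $H'$ is a normal subgroup of $G_2$, and $d'\mapsto C_{d'}K$ is a homomorphism from $H'$ to $H/K$ that is invariant under conjugation. It is onto, since $d\in H'$. Therefore $p\in\pi(G_2)$.

Conversely, let $H/K$ and $H'/K'$ be central factors of order $p$ in $G_1$ and $G_2$, and let $\theta:H'\to H/K$ be a homomorphism with kernel $K'$. Put $C_d=\theta(d)$ for $d\in H'$, and $C_d=G_1$ otherwise. This is a pseudo-homomorphism. Let $\Gamma$ be the subgroup $\{(a,d):d\in H',\,a\in\theta(d)\}$. The MAC whose output is the coset $(X,Y)\Gamma$ is aligned with $(C_d)$ and has $I(X;Y|Z)=\log p$.
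\end{proof}

\section{Arbitrary MACs and operations}

\subsection{Finitely many steps suffice}

Represent each space $L_e$ as the range of a positive semidefinite matrix $Q_e$. For $L(W)$, take the sum of $ww^T$ over the spanning pairs $w$. This matrix is rational when $W$ is.

If $B$ is the matrix of a bilinear mapping, then $B(Q\otimes Q')B^T$ is positive semidefinite, and its range is spanned by the values of the mapping on the ranges of $Q$ and $Q'$. Moreover, adding positive semidefinite matrices adds their ranges. Hence the transforms \eqref{eqTrans} are realized by two quadratic polynomial mappings $\Psi_-$ and $\Psi_+$ of the family $Q=(Q_e)$. Their coefficients are integers that depend only on the two operations.

Let $w_x$ be the pair $(1_{\{x\}},-1_{\{x\}})$. A system is consistent if and only if
$$h(Q)=\sum_{x,y}w_x^TQ_{(y,y)}w_x$$
is zero. Put $\Psi_s=\Psi_{s_n}\circ\cdots\circ\Psi_{s_1}$. By Corollary \ref{corWords}, the first $n$ steps are lossless if and only if $Q$ is a zero of the ideal $\mathcal{I}_n$ generated over $\mathbb{Q}$ by the polynomials $h\circ\Psi_s$ with $|s|\leq n$.

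By Hilbert's basis theorem, $\mathcal{I}_{n_0+1}=\mathcal{I}_{n_0}$ for some $n_0$, and such an $n_0$ can be found with Gr\"obner bases. The ideal $\mathcal{I}_{n+1}$ is generated by $h$ and the polynomials $g\circ\Psi_\pm$ with $g\in\mathcal{I}_n$. It is therefore determined by $\mathcal{I}_n$, so $\mathcal{I}_n=\mathcal{I}_{n_0}$ for all $n\geq n_0$. This proves part 1) of Theorem \ref{theGeneral}.

The \emph{zeroness problem for polynomial automata} is the following: given a rational point $Q$, polynomial mappings $\Psi_a$ and a polynomial $h$ over $\mathbb{Q}$, decide whether $h(\Psi_s(Q))=0$ for all words $s$. It belongs to the Ackermann class \cite[Theorem 1]{BDSW}. This gives the upper bound in part 2).

\subsection{Quasigroups admit no efficient criterion}

A \emph{reset machine} has finitely many states and finitely many counters, which take values in $\mathbb{N}$ and start at zero. It is nondeterministic. Each transition increments a counter, decrements a nonzero counter, or resets a counter to zero. Deciding whether a given state is reachable is the coverability problem for reset Petri nets, which is Ackermann-hard \cite{Schnoebelen}.

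\begin{myprop}
\label{propHard}
There is a quasigroup $\cX$ of order $192$ with the following property. From a reset machine and a target state, one can construct in polynomial time a quasigroup $\cY$ and a rational MAC $W$ such that polarization $\ast$-preserves $I_1$ for $W$ if and only if the target is unreachable.
\end{myprop}
\begin{proof}
See Appendix \ref{appHard}, which uses the quasigroups of Appendix \ref{appTokens}.
\end{proof}

The idea is to make most sign sequences harmless. Too many minus steps erase the functions that could cause a loss, and too many plus steps erase the pairs of symbols that carry them. The remaining sequences are made of the blocks $(+,-,+,-)$ and $(+,+,-,-)$. These two blocks encode the choices of the machine.

Proposition \ref{propHard} completes part 2) of Theorem \ref{theGeneral}. If $n_0$ had a primitive recursive bound, we could compute all the systems $L(W)^s$ up to that length by exact linear algebra. This would decide reachability in primitive recursive time, which is impossible. Part 3) follows.

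\section{Extension to any number of users}

Let $W$ be an $m$-user MAC with a uniformity preserving operation on each input alphabet. For $S\subset\{1,\ldots,m\}$, let $I_S(W)=I(X_S;ZX_{S^c})$, with independent uniform inputs. The symmetric capacity region is defined by the constraints $\sum_{i\in S}R_i\leq I_S(W)$. As in \cite{NT}, let $W_S$ be the two-user MAC with inputs $X_S$ and $X_{S^c}$, equipped with the product operations.

\begin{mythe}
\label{theMulti}
Suppose that every operation has a left identity, or that all the transition probabilities of $W$ are positive. Then polarization $\ast$-preserves $I_S$ for $W$ if and only if $W_S$ is compatible. If all the operations are group operations, this holds if and only if $W_S$ is aligned with a pseudo-homomorphism. The whole region is $\ast$-preserved if and only if the condition holds for every $S$.
\end{mythe}
\begin{proof}
We have $(W^s)_S=(W_S)^s$ and $I_S(W)=I_1(W_S)$. Under either hypothesis, $W_S$ is regular. Apply Theorems \ref{theGroups} and \ref{theRegular}.
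\end{proof}

Part 1) of Theorem \ref{theGeneral} extends to $m$ users in the same way.

\section{Discussion and Conclusion}

The $\ast$-preservation of a rate constraint has a single letter characterization for all finite groups, and for all uniformity preserving operations when the MAC is regular. Regularity cannot be dropped, even for quasigroups. Any criterion that asks for a finite object of primitive recursive size, checkable in primitive recursive time, would contradict Theorem \ref{theGeneral}.

Our lower bound concerns a single constraint. For MACs that are not regular, we have shown that the simultaneous preservation of all the constraints is decidable, but we have not determined its complexity. We have also not computed the size of the loss when there is one.

\appendices

\section{Quasigroups that implement a list of rules}
\label{appTokens}

Let $T$ be a finite set of \emph{tokens}, and fix a list of $R\geq1$ rules, indexed by $\mathbb{Z}_R$. Each is either a \emph{merging rule} $(i,j)\to k$ or an \emph{escort rule} $i\triangleright j$, where $i,j,k\in T$.

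Let $m$ be minimal with $2^m>|T|$, and let $\bV=\mathbb{F}_2^{30m}$. Choose a subspace $\bU_0$ of dimension $m$, and identify the tokens with distinct nonzero vectors in it. Choose subspaces $\bU_1'\subset\bU_2'\subset\bU_3'$ of dimensions $2m$, $6m$, $14m$ with $\bU_3'\cap\bU_0=0$, and put $\bU_l=\bU_0\oplus\bU_l'$ for $l=1,2,3$. Then $\dim\bU_{l+1}'=2\dim\bU_l$ for $l\leq2$, and $\dim\bV=2\dim\bU_3$.

For each rule $r$, these dimensions allow us to choose automorphisms $P_r$ and $A_r$ of $\bV$ as follows:
\begin{itemize}
\item If $r$ is $i\triangleright j$, let $P_rj=i$ and $P_r\bU_3\cap\bU_3=\{0,i\}$. Let $A_r$ map $\bU_l+P_r\bU_l$ into $\bU_{l+1}'$ for $l=0,1,2$.
\item If $r$ is $(i,j)\to k$, let $P_r\bU_3\cap\bU_3=0$. Take a basis of $\bU_2+P_r\bU_2$ that starts with $i+P_rj$ and contains bases of $\bU_0+P_r\bU_0$ and $\bU_1+P_r\bU_1$. Let $A_r$ send the first basis vector to $k$. Let it send the others to independent vectors, those in $\bU_l+P_r\bU_l$ going into $\bU_{l+1}'$.
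\end{itemize}
On $\cY=\mathbb{Z}_R\times\bV$, define
$$(r,w)/(r',w')=\big(r+r',\;A_r(w+P_rw')\big).$$
Any two of the operands and the result determine the third. So $/$ is the right inverse of a quasigroup operation $\diamond$. We have $|\cY|\leq R(2|T|)^{30}$.

For $y=(b,w)$ and $d\in\bV$, write $y+d=(b,w+d)$. Call a system $L$ \emph{homogeneous} if $L_{(y,y+d)}$ depends only on $d$ and all its other spaces are zero. We then write $L[d]=L_{(y,y+d)}$, and consistency means $L[0]\subset\Delta$. We say that $L$ has \emph{age} $l$ if $L[d]=0$ for all $d\notin\bU_l$.

\begin{mylem}
\label{lemTokens}
If $L$ is homogeneous, then so are $L^-$ and $L^+$. If $L$ has age $l\leq3$, then $L^+$ has age $0$, and for $0\neq j\in\bU_0$,
$$L^+[j]=\sum_{i\triangleright j}\sum_u(\lambda_uL[i])\cdot L[j],\qquad L^+[0]=\sum_u(\lambda_uL[0])\cdot L[0].$$
If $L$ has age $l\leq2$, then $L^-$ has age $l+1$, and for $0\neq k\in\bU_0$,
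$$L^-[k]=\sum_{(i,j)\to k}L[i]\circledast L[j],\qquad L^-[0]=L[0]\circledast L[0]+\sum_{i\triangleright j}L[i]\circledast L[j].$$
\end{mylem}
\begin{proof}
We have $(b',w')\diamond(b,w)=(r,A_r^{-1}w'+P_rw)$ with $r=b'-b$. So for a fixed pair $e$, every rule index $r$ occurs in each of the two sums in \eqref{eqTrans}. These sums become
$$L^+[d]=\sum_r\sum_u(\lambda_uL[P_rd])\cdot L[d],\qquad L^-[d]=\sum_r\;\sum_{A_r(d_1+P_rd_2)=d}L[d_1]\circledast L[d_2].$$
For $0\neq d\in\bU_3$, we have $P_rd\in\bU_3$ only when $r$ is a rule $i\triangleright d$, and then $P_rd=i$. This gives the statements about $L^+$ and the formula for $L^-[0]$.

If $d_1,d_2\in\bU_l$ with $l\leq2$, then $A_r(d_1+P_rd_2)\in\bU_{l+1}$. This vector is a nonzero element of $\bU_0$ only when $r$ is a rule $(i,j)\to k$ and $d_1+P_rd_2=i+P_rj$. It then equals $k$, and $(d_1,d_2)=(i,j)$ because $P_r\bU_3\cap\bU_3=0$.
\end{proof}

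\section{Proof of Proposition \ref{propHard}}
\label{appHard}

\subsection{Matrix programs}

A \emph{matrix program} has finitely many states, including an initial state $q_0$ and a target $q_f$. Its registers $F_1,F_2,\ldots$ hold $2\times2$ integer matrices with given initial values, and $F_1$ is always the identity $I$. When it reads a letter $a\in\{1,2\}$ in state $q$, it moves to a state $\delta(q,a)$. It also performs simultaneously one assignment $F_i\leftarrow F_jF_k$ for each $i$, where $j$ and $k$ depend on $(q,a,i)$. A \emph{configuration} is a state together with the register values. The program \emph{accepts} if some word leads to $q_f$ with $F_2\neq0$.

We simulate a reset machine by such a program. By adding states and idle transitions, we may assume that every state has exactly two outgoing transitions, one for each letter. Let $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $E_{ij}$ be the matrix units. We keep $J$, $J^{-1}$ and $E_{21}$ in registers, start with $F_2=E_{11}$, and store each counter value $n$ as a register $F=J^n$.

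An increment is $F\leftarrow FJ$, and a reset is $F\leftarrow I\cdot I$. A decrement uses two intermediate states to perform
$$F_2\leftarrow F_2F,\qquad F_2\leftarrow F_2E_{21},\qquad F\leftarrow FJ^{-1}.$$
All the other registers are multiplied by $I$. Since $E_{11}J^nE_{21}=nE_{11}$, the register $F_2$ stays nonzero exactly as long as no zero counter is decremented. So the program accepts if and only if the target of the machine is reachable.

\subsection{The alphabet of the first user}

Let $\cX=S_3\times\mathbb{F}_2^5$, with
$$(u,c)\diamond(x,c')=(ux^{-1},\;c+\tau c'),\qquad(\tau c)_i=c_{i+1\bmod5}.$$
This is a quasigroup of order $192$. A \emph{frequency} is an element $\alpha=\sum_{i=0}^4\alpha_it^i$ of $\mathbb{F}_2[t]/(t^5-1)$, and its character is $\chi_\alpha(c)=(-1)^{\sum_i\alpha_ic_i}$. It is \emph{even} or \emph{odd} according to its number of nonzero coefficients. Multiplication by $t$ preserves this parity.

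Every function on $\cX$ is uniquely a sum of terms $\varphi\chi_\alpha$ with distinct frequencies, where $\varphi$ is a function on $S_3$. With $\star$ denoting convolution on $S_3$, we have
\begin{equation}
\label{eqFreq}
\lambda_{(u,c)}(\varphi\chi_\alpha)=\pm(\lambda_u\varphi)\chi_{t\alpha},\qquad
\varphi\chi_\alpha\circledast\psi\chi_\beta=\begin{cases}32\,(\varphi\star\psi)\chi_\alpha&\text{if }\beta=t\alpha,\\0&\text{otherwise,}\end{cases}
\end{equation}
and pointwise multiplication adds frequencies. Since $\mathbb{Q}[S_3]\cong\mathbb{Q}\times\mathbb{Q}\times\mathbb{Q}^{2\times2}$, there is an injective linear mapping $F\mapsto\varphi_F$, from rational $2\times2$ matrices to rational functions on $S_3$, with $\varphi_F\star\varphi_{F'}=\varphi_{FF'}$.

A pair or a system has \emph{height} $k$ if all its nonzero frequencies have degree less than $k$. It is \emph{balanced} if $f-f'$ has only odd frequencies for each of its pairs $(f,f')$. We also define two kinds of subspaces:
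\begin{itemize}
\item $\cN$ is spanned by the pairs $(\chi_\alpha,\chi_\alpha)$ with $\alpha$ even.
\item $\cR(F)$ is spanned by $\cN$ and the pairs $(\varphi_F\chi_\alpha,0)$ and $(0,\varphi_F\chi_\alpha)$ with $\alpha$ odd and $\alpha_0=0$. In particular, $\cR(0)=\cN\subset\Delta$.
\end{itemize}
The following facts are consequences of \eqref{eqFreq}.
\begin{enumerate}
\item[(a)] If $L$ has height $k$ with $1\leq k\leq4$, then $L^+$ has height $k+1$ and $L^-$ has height $k-1$. Indeed, multiplication by $t$ does not wrap around on these frequencies.
\item[(b)] $\cR(F)\circledast\cR(F')\subset\cR(FF')$, since terms of opposite parities have product zero.
\item[(c)] If $a\in\cN$ has height $4$, then $(\lambda_ua)\cdot\cR(F)\subset\cR(F)$. Indeed, the frequencies of $\lambda_ua$ are even and have zero constant term.
\item[(d)] An element of height $1$ in a sum of spaces $\cR(F)$ belongs to $\cN$.
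\item[(e)] The spaces $\Delta$ and $\cR(F)$ are balanced, and $\circledast$ maps balanced pairs to balanced pairs. A balanced pair of height $0$ belongs to $\Delta$.
\end{enumerate}

\subsection{The alphabet of the second user and the MAC}

We use three \emph{service tokens} $\omega,c_0,c_1$, and \emph{register tokens} $(q,a,h,i)$. Here $q$ is a state, $a$ is a letter, $h\in\{0,1\}$, and $i$ is a register index. The escort rules, for all $q$, $h$ and $i$, are
$$\omega\triangleright\omega,\qquad c_0\triangleright c_1,\qquad c_0\triangleright(q,1,h,i),\qquad c_1\triangleright(q,2,0,i).$$
Thus $c_0$ and the tokens $(q,2,1,i)$ have no escort. The merging rules are:
\begin{itemize}
\item $(\omega,\omega)\to\omega$, $(\omega,\omega)\to c_0$ and $(\omega,\omega)\to c_1$.
\item $\big((q,a,0,i),(q,a,0,1)\big)\to(q,a,1,i)$, for all $q,a,i$.
\item $\big((q,a,1,j),(q,a,1,k)\big)\to(\delta(q,a),a',0,i)$, for both letters $a'$, whenever $F_i\leftarrow F_jF_k$ is an assignment of $(q,a)$.
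\item The \emph{accepting rule} $\big((q_f,1,0,2),(q_f,1,0,1)\big)\to\omega$.
\end{itemize}
Let $\cY$ be the quasigroup of Appendix \ref{appTokens} for these rules.

For a service token $d$, let $\mathcal{G}_d=\{(\chi_{1+t},\chi_{1+t})\}$. For $d=(q_0,a,0,i)$, let $\mathcal{G}_d=\{(\varphi_{F_i}\chi_t,0),(0,\varphi_{F_i}\chi_t)\}$, where $F_i$ is the initial value. For the other tokens, $\mathcal{G}_d$ is empty.

The MAC has one output $z$ for each choice of $y\in\cY$, a token $d$, a pair $(f,f')\in\mathcal{G}_d$ and a sign $\sigma=\pm1$. We set
$$W(z|x,y)=\kappa(1+\sigma\epsilon f(x)),\qquad W(z|x,y+d)=\kappa(1+\sigma\epsilon f'(x)),$$
and $W(z|x,y')=0$ for all other $y'$. Here $\epsilon>0$ is a rational number small enough to make these values positive, and $\kappa^{-1}=4\sum_d|\mathcal{G}_d|$. This defines a MAC, and the whole construction takes polynomial time.

The functions $f$ and $f'$ have mean zero, and each $\mathcal{G}_d$ is stable under exchanging them. So $L(W)$ is homogeneous, of age $0$ and height $2$. For $d\neq0$, the space $L(W)[d]$ is spanned by $\one$ and $\mathcal{G}_d$ if $\mathcal{G}_d$ is nonempty, and is zero otherwise.

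\subsection{If the program does not accept, there is no loss}

Call a system \emph{trivial} if all its spaces lie in $\Delta$. A trivial system is consistent, and its transforms are trivial.

Say that a homogeneous system $L$ \emph{represents} the configuration $(q,(F_i))$ if:
\begin{itemize}
\item $L$ is consistent and balanced, of height $2$ and age $2$.
\item The spaces of the service tokens lie in $\cN$.
\item $L[(q,a,0,i)]\subset\cR(F_i)$ for all $a$ and $i$, and all the other nonzero vectors of $\bU_0$ have zero spaces.
\end{itemize}
The system $L(W)$ represents the initial configuration.

Suppose that $L$ represents a reachable configuration $(q,(F_i))$. Lemma \ref{lemTokens} and (a) give the following table. Its last column lists the register tokens whose spaces in $L^s$ may be nonzero.
$$\begin{array}{l|c|c|l}
s&\text{height}&\text{age}&\text{register tokens}\\\hline
+&3&0&(q,1,0,i),\;(q,2,0,i)\\
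+-&2&1&(q,1,1,i),\;(q,2,1,i)\\
+-+&3&0&(q,1,1,i)\\
+-+-&2&1&(\delta(q,1),a',0,i)\\
++&4&0&(q,2,0,i)\\
++-&3&1&(q,2,1,i)\\
++--&2&2&(\delta(q,2),a',0,i)
\end{array}$$
The last column uses the fact that $c_0$ disappears after one plus step and $c_1$ after two, until a minus step recreates them.

At each of these steps, the service spaces remain in $\cN$, by (b) and (c). The accepting rule is no exception: it contributes only if $q=q_f$, and then $F_2=0$ because the program does not accept. Since all escorts are service tokens, (c) shows that a plus step keeps each register space in its $\cR(F)$. By (b), the first minus step multiplies the register values by $I$, and the second performs the assignments of the program.

All these systems are consistent, by the formulas for $L^\pm[0]$ and the inclusion $\cN\circledast\cR(F)\subset\cN$. They are balanced by (e); after a plus step, only $L[0]$ and the token spaces remain. We conclude that $L^{+-+-}$ and $L^{++--}$ represent the configurations obtained by reading the letters $1$ and $2$, respectively.

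There are five ways to leave the table:
\begin{itemize}
\item After $+++$, $++-+$ or $+-++$, the age is $0$ and no register token remains. The system is trivial.
\item After $-$ or $+--$, the height is $1$ and the age is at most $3$. The system is consistent and balanced for the same reasons as above, and all its token spaces lie in $\cN$ by (b) and (d). A further plus step gives a trivial system by Lemma \ref{lemTokens}. A further minus step gives a balanced system of height $0$, which is trivial by (e).
\end{itemize}
By induction, $L(W)^s$ is consistent for every $s$. Corollary \ref{corWords} shows that polarization $\ast$-preserves $I_1$.

\subsection{If the program accepts, there is a loss}

Take an accepted word, and replace each letter $1$ by $+-+-$ and each letter $2$ by $++--$. Along this sign sequence, the ages and the heights are those in the table. We claim that when the height is $k$:
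\begin{itemize}
\item The space of each service token that has not disappeared contains $\one$ and the pairs $(\chi_\gamma,\chi_\gamma)$ with $\gamma=t^j(1+t)$, $0\leq j\leq k-2$.
\item The space of each register token in the table contains $(\varphi_F\chi_{t^j},0)$ for $1\leq j\leq k-1$, where $F$ is the current value of the register.
\end{itemize}
This holds initially, with $k=2$. In a plus step, a surviving token keeps its old elements because its escort contains $\one$. The escort also contains the frequency $t^{k-2}(1+t)$, which $\lambda_u$ turns into $t^{k-1}+t^k$. Multiplying by $\one$ gives the new element of a service space. Multiplying by $(\varphi_F\chi_{t^{k-1}},0)$ gives the new element $(\varphi_F\chi_{t^k},0)$ of a register space. In a minus step, the claim follows from \eqref{eqFreq} by pairing each exponent $j$ with $j+1$, and $\one$ with $\one$.

At the end of the sequence, the state is $q_f$ and $F_2\neq0$. Apply $+-$. By the accepting rule, the space of $\omega$ now contains $(f,0)$ with $f=\varphi_{F_2}\chi_t\neq0$, and it still contains $\one$. Apply $+$. Because $\omega\triangleright\omega$, this space then contains $(f,0)$ and $(\lambda_uf,0)$ for every $u\in\cX$. Apply $-$. By Lemma \ref{lemTokens}, the space of the vector $0$ contains $(f\circledast\lambda_uf,0)$, and
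$$(f\circledast\lambda_uf)(u)=\sum_xf(u\diamond x)^2>0.$$
This system is not consistent. By Corollary \ref{corWords}, polarization does not $\ast$-preserve $I_1$. This completes the proof of Proposition \ref{propHard}.

\end{document}
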